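\documentclass[12pt]{article}
\usepackage[authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\tr}{tr}
\newcommand{\op}[1]{\lVert#1\rVert_{op}}
\newcommand{\fn}[1]{\lVert#1\rVert_F}
\newcommand{\nn}[1]{\lVert#1\rVert_N}
\newcommand{\inn}[1]{\langle#1\rangle}
\newcommand{\RR}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\allowdisplaybreaks

\begin{document}
\title{Shrinkage Without Logarithms:\\ Minimax Low-Rank Matrix Recovery from Heavy-Tailed Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shrinkage estimators for heavy-tailed matrix data are usually analyzed with the matrix Bernstein inequality, at the cost of a factor $\log d$. We remove this factor without asking for more moments. The main tool is a new self-normalized inequality for sums of random matrices. It yields a polynomial-time estimator of the mean of a $d_1\times d_2$ random matrix whose operator-norm error is of order $\sqrt{d/n}$, $d=d_1+d_2$, when the rank-one marginals have bounded second moments. In trace regression we obtain the minimax rate $rd/N$ for matrix completion with asymmetric finite-variance noise at every sample size, and for compressed sensing and multi-task regression with designs that have dependent entries and four moments. Without noise, two moments and a small-ball condition suffice for exact recovery from $O(rd)$ measurements. Finally, we show that the shrinkage covariance estimator of Fan, Wang and Zhu attains the rate $\sqrt{d/n}$ under exactly four moments, and we remove the logarithmic factor from Tikhomirov's bound for the sample covariance matrix in that case.
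\end{abstract}

\textbf{Keywords:} Shrinkage, Heavy Tails, Trace Regression, Matrix Concentration, Covariance Estimation, Minimax Rate.

\section{Introduction}

Financial, economic and genomic data often have only a few finite moments. It is therefore important to know whether the accuracy available for Gaussian data survives under such weak conditions, and whether it can be reached in polynomial time. For a scalar mean, \cite{Cat12} showed that it can. For matrices, most of the known answers lose a logarithm of the dimension.

\cite{FWZ}, abbreviated FWZ below, studied the trace regression model $Y=\inn{X,\Theta^*}+\epsilon$ with a nearly low-rank $\Theta^*\in\RR^{d_1\times d_2}$. They shrink the data and then run nuclear-norm penalized least squares. With $d=d_1+d_2$, rank $r$ and $N$ observations, their squared Frobenius error is of order $rd\log d/N$ in matrix completion and multi-task regression. In compressed sensing it is $rd/N$, but the design must be Gaussian. For a $d$-dimensional covariance matrix under four moments, their operator-norm error is $\sqrt{d\log d/n}$.

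Later work improved these results in several directions. \cite{Min18} constructed a general estimator of a matrix mean under two moments, again with a factor $\log d$. \cite{YSZ} used the Huber loss to treat finite-variance noise, with rates proportional to the noise level in sensing and multi-task regression. \cite{LW} removed the logarithm in matrix completion by means of the inequalities of \cite{BvH}. With finite variance only, they need $N\gtrsim(d_1\wedge d_2)\log^4d$ and either symmetric noise or an aspect ratio of at least $\log^4d$. Recovery from $O(rd)$ heavy-tailed measurements is known for designs with independent entries and four moments \citep{KKRT}. It is also known for rank-one designs built from vectors with independent entries and more than four moments, or from projective $4$-designs \citep{HL}.

For covariance estimation, \cite{Tik} proved the rate $\sqrt{d/n}+\max_i\|x_i\|_2^2/n$ for the sample covariance under $p>4$ moments. Effective-rank versions, also for $p>4$, are in \cite{AZ} and \cite{JMSW}. For $2<p\le4$ Tikhomirov's bound has an extra factor $\log^4(n/d)$, and he left open whether it can be eliminated. The estimators of \cite{AZ} and \cite{OR} attain the Gaussian deviation bound, but no polynomial-time implementation of them is known to us.

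This paper removes the logarithm under the borderline moment conditions. For every $\delta\ge1$, the following hold with probability $1-O(d^{-\delta})$.
\begin{itemize}\itemsep0pt
\item A sequential shrinkage rule estimates a matrix mean with operator-norm error $O(\sqrt{\delta d/n})$ under two moments (Theorem~\ref{thm:mean}). Minsker's bound is $O(\sqrt{\delta d\log d/n})$ in this setting.
\item Convex programs have squared error $O(\delta rd/N)$ in compressed sensing, matrix completion and multi-task regression (Theorems~\ref{thm:cs}--\ref{thm:mt}). We need no independence among the entries of the design, no symmetry of the noise, and no logarithm in the sample size.
\item The covariance estimator of FWZ, with a larger threshold, has error $O(\sqrt{\delta d/n})$ under their own fourth-moment assumption (Theorem~\ref{thm:cov}). That theorem also answers Tikhomirov's question for $p=4$.
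\end{itemize}

All of this rests on Theorem~\ref{thm:sn}. It bounds a random sum, in the semidefinite order, by a constant plus the sum of its squared terms. The logarithm can therefore enter only through the sum of squares, which is observable and can be shrunk. This phenomenon is familiar for sparse matrices with independent entries. There it underlies degree trimming \citep{FO,KMO,LLV} and bounds based on the Ihara--Bass formula \citep{BBK}. Our proof uses no entrywise structure. It follows a positive definite matrix martingale, in the spirit of the barrier method \citep{BSS,SV} and of resolvent flows \citep{vSW}. The idea of colouring the sample greedily comes from \cite{Tik}, although our criterion is different.

The results have limits. The constants in our proofs are large, so the gain is one of rates. We do not obtain the confidence $1-e^{-d}$ that holds for Gaussian designs; \cite{CHKRT} discuss the computational difficulty of that regime. We also leave aside the sparse linear model of FWZ, where a logarithm belongs to the minimax rate.

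Section 2 describes the models and estimators. Section 3 states the general results and applies them to the three recovery problems. Section 4 treats covariance estimation. The proofs are in Appendix A.

\section{Models and methodology}

\subsection{Generic Notations}

We write $\op A$, $\fn A$ and $\nn A$ for the operator, Frobenius and nuclear norms, and $\inn{A,B}=\tr(A^TB)$. For symmetric matrices, $\pm A\preceq B$ means $-B\preceq A\preceq B$. Scalar functions, including $|\cdot|$ and indicators, act on a symmetric matrix through its eigenvalues. The dilation of $A\in\RR^{d_1\times d_2}$ is
\[
\cH(A)=\begin{pmatrix}0&A\\A^T&0\end{pmatrix},\qquad \op{\cH(A)}=\op A,\quad\fn{\cH(A)}=\sqrt2\fn A.
\]
Except in Theorems~\ref{thm:sn} and \ref{thm:cov} and their proofs, $d=d_1+d_2$. The letter $C$ is a universal constant that may change from line to line, and $\E_{i-1}$ is expectation given the first $i-1$ steps.

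\subsection{Trace Regression}

We observe i.i.d.\ pairs $(Y_i,X_i)$ with
\[
Y_i=\inn{X_i,\Theta^*}+\epsilon_i,\qquad i=1,\dots,N.
\]
In \emph{compressed sensing}, $X_i$ is a general random matrix. In \emph{matrix completion}, it is uniform on $\{\sqrt{d_1d_2}\,e_je_k^T\}$. In \emph{multi-task regression} we observe $n$ i.i.d.\ pairs with $y_i=\Theta^{*T}x_i+\epsilon_i\in\RR^{d_2}$. As in FWZ, we assume throughout that
\[
\cB_q(\Theta^*):=\sum_j\sigma_j(\Theta^*)^q\le\rho
\]
for some $0\le q\le1$ and $\rho>0$. The sum runs over the nonzero singular values, so $\cB_0$ is the rank. Our estimators have the form
\begin{equation}\label{eq:est}
\widehat\Theta\in\argmin_{\Theta\in\RR^{d_1\times d_2}}\cL(\Theta)+\lambda\nn\Theta
\end{equation}
with a convex loss $\cL$, and we write $\widehat\Delta=\widehat\Theta-\Theta^*$.

\subsection{Sequential Shrinkage}

Shrinking each observation separately does not prevent many moderately large observations from accumulating in one direction. We therefore shrink in a norm that adapts to the earlier observations. Given $A_1,\dots,A_n\in\RR^{d_1\times d_2}$, $\sigma>0$ and $\delta\ge1$, put $H_i=\cH(A_i)$ and define recursively
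\begin{equation}\label{eq:w}
B_i=\sigma^2d\,(n+4i)I-\sum_{j<i}w_j^2H_j^2,\qquad
\ell_i=\tr(B_i^{-1}H_i^2),\qquad
w_i=1\wedge(5\delta\ell_i)^{-1/2}.
\end{equation}
Since $w_i^2H_i^2\preceq w_i^2\ell_iB_i\preceq B_i/5$, every $B_i$ is positive definite. The \emph{sequential shrinkage mean} is
\[
\widehat M_{\sigma,\delta}(A_1,\dots,A_n)=\frac1n\sum_{i=1}^nw_iA_i .
\]
One may view $B_i$ as the variance budget left in each direction. The rule combines the moving barrier of \cite{BSS} with scores similar to the online leverage scores of \cite{CMP}. It needs one matrix inversion per observation. In matrix completion $B_i$ is diagonal, and each step takes constant time.

\section{Main results}

We begin with the concentration inequality. Let $\omega_1,\dots,\omega_n$ be independent random elements, and let $Z_i=Z_i(\omega_i)$ be real symmetric matrices of a common size. Fix real numbers $d\ge2$ and $\delta\ge1$, and a matrix $0\preceq\Omega\preceq I$ with $\tr\Omega\le d$. The basic case is $\Omega=I_d$. Assume that for all $i$ and all vectors $u,v$,
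\begin{equation}\label{eq:hyp}
\fn{Z_i}\le1,\qquad \E(u^TZ_iv)^2\le\frac{\delta}{nd}\,(u^T\Omega u)(v^T\Omega v).
\end{equation}
We say that a random variable $\Lambda\ge0$ is \emph{of order $\delta$} if $\E d^{\Lambda/C}\le d^{\delta}$ for a universal constant $C$. In that case
\[
\E\Lambda\le C\delta\qquad\text{and}\qquad P(\Lambda>2C\delta)\le d^{-\delta}.
\]

\begin{thm}\label{thm:sn}
Assume \eqref{eq:hyp}. Each statement below holds with some $\Lambda$ of order $\delta$.
\begin{itemize}
\item[(a)] Let $\xi_1,\dots,\xi_n$ be independent uniform signs, independent of the $\omega_i$. If $w_i\in[0,1]$ is a function of $\omega_1,\dots,\omega_i,\xi_1,\dots,\xi_{i-1}$, then
\[
\pm\sum_{i=1}^n\xi_iw_iZ_i\preceq\Lambda I+\frac14\sum_{i=1}^nw_i^2Z_i^2 .
\]
\item[(b)] If $w_i\in[0,1]$ is a function of $\omega_1,\dots,\omega_i$, then
\[
\pm\sum_{i=1}^n\bigl(w_iZ_i-\E_{i-1}w_iZ_i\bigr)\preceq\Lambda I+\frac14\sum_{i=1}^nw_i^2Z_i^2 .
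\]
\item[(c)] If also $\E(u^TZ_i^2u)^2\le\frac{\delta}{nd}(u^T\Omega u)^2$ for all $i$ and $u$, then $\op{\sum_i(Z_i-\E Z_i)}\le\Lambda$.
\end{itemize}
\end{thm}

\begin{rem}
Under \eqref{eq:hyp}, the matrix Bernstein inequality gives a bound of order $\delta\log d$ at confidence $1-d^{-\delta}$. The sum of squares in (a) cannot be dropped. To see this, take $n=d$ and $Z_i=(e_je_k^T+e_ke_j^T)/2$ with $j,k$ uniform. The signed sum has norm at least of order $\sqrt{\log d/\log\log d}$, because of the largest degree of the underlying graph.
\end{rem}

The rule \eqref{eq:w} keeps the sum of squares bounded and alters few observations. This gives our general result on estimation.

\begin{thm}\label{thm:mean}
Let $A_1,\dots,A_n\in\RR^{d_1\times d_2}$ be i.i.d., with $\E(u^TA_1v)^2\le\sigma^2$ for all unit vectors $u,v$. For every $n\ge1$ and $\delta\ge1$,
\[
P\Bigl(\op{\widehat M_{\sigma,\delta}(A_1,\dots,A_n)-\E A_1}>C\sigma\sqrt{\frac{\delta d}n}\Bigr)\le2d^{-\delta}.
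\]
\end{thm}

For $n\ge d$, the rate $\sqrt{d/n}$ is the minimax rate even for a fixed matrix observed with standard Gaussian noise.

The next lemma turns an operator-norm bound on the gradient into an error bound for \eqref{eq:est}. It is Theorem 1 of FWZ, which follows \cite{NRWY}, localized as in \cite{FLSZ}. We claim no novelty for it.

\begin{lem}\label{lem:det}
Let $\cL$ be convex and differentiable, let $\lambda,\kappa_\cL>0$, and put $h=\lambda/\kappa_\cL$ and $s=\rho h^{-q}$. Suppose that $\lambda\ge2\op{\nabla\cL(\Theta^*)}$, and that
\begin{equation}\label{eq:rsc}
\inn{\nabla\cL(\Theta^*+\Delta)-\nabla\cL(\Theta^*),\Delta}\ge\kappa_\cL\fn\Delta^2
\end{equation}
whenever $\fn\Delta=12h\sqrt s$ and $\nn\Delta\le6\sqrt s\fn\Delta$. Then
\[
\fn{\widehat\Delta}^2\le144\rho h^{2-q}\qquad\text{and}\qquad\nn{\widehat\Delta}\le72\rho h^{1-q}.
\]
\end{lem}

\subsection{Matrix Compressed Sensing}

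We use two conditions, for all unit vectors $u,v$ and all $A$ with $\fn A=1$:
\begin{itemize}\itemsep0pt
\item[(C1)] $\E(u^TX_iv)^2\le M^2$ and $P(|\inn{X_i,A}|\ge\kappa_0)\ge p_0$, where $\kappa_0,p_0>0$;
\item[(C2)] $\E(\epsilon_i|X_i)=0$, $\E\epsilon_i^2\le\sigma^2$ and $\E\epsilon_i^2(u^TX_iv)^4\le\sigma^2M^4$, where $\sigma>0$.
\end{itemize}
The moment bounds in (C2) hold if $\E(\epsilon_i^2|X_i)\le\sigma^2$ and $\E(u^TX_iv)^4\le M^4$. By H\"older's inequality they also hold in the setting of FWZ, where the design is Gaussian and the response has more than two moments.

We shrink $Y_i$ and $X_i$ by the same factor, which preserves the linear model, and then apply the Huber loss. Let $\psi(x)=\mathrm{sgn}(x)(|x|\wedge\tau_2)$ and $\alpha_i=1\wedge(\tau_1/\fn{X_i})$, and set
\begin{equation}\label{eq:huber}
\cL(\Theta)=\frac1N\sum_{i=1}^N\int_0^{\alpha_i(Y_i-\inn{X_i,\Theta})}\psi(x)\,dx,\qquad
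\tau_1=\frac{Md}{\sqrt{p_0}},\quad\tau_2=\sigma\sqrt{\frac N{\delta d}} .
\end{equation}

\begin{lem}\label{lem:grad}
Under (C2), $\op{\nabla\cL(\Theta^*)}\le\nu\sigma\sqrt{\delta d/N}$ with probability at least $1-d^{-\delta}$, where $\nu=CM/\sqrt{p_0}$.
\end{lem}

For the curvature we combine Theorem~\ref{thm:sn} with the small-ball method of \cite{Men}.

\begin{lem}\label{lem:sb}
Assume (C1), and let $s\ge1$ and $N\ge CM^2sd/(\kappa_0p_0)^2$. With probability at least $1-e^{-p_0^2N/8}$, every $A$ with $\fn A=1$ and $\nn A\le6\sqrt s$ satisfies
\[
\frac1N\sum_{i=1}^N\bigl(|\inn{X_i,A}|\wedge\kappa_0\bigr)\ge\frac{\kappa_0p_0}2 .
\]
\end{lem}

\begin{thm}\label{thm:cs}
Assume (C1). There are constants $C_1,C_2$, depending only on $M,\kappa_0,p_0$, such that the following hold.
\begin{itemize}
\item[(a)] {\bf Noisy measurements.} Assume (C2) and let $\delta\ge1$. Use the loss \eqref{eq:huber} and $\lambda=2\nu\sigma\sqrt{\delta d/N}$. If $N\ge C_1\delta d$ and $\rho\sigma^{-q}(\delta d/N)^{1-q/2}\le1/C_1$, then with probability at least $1-2d^{-\delta}$,
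\[
\fn{\widehat\Delta}^2\le C_2\rho\Bigl(\frac{\sigma^2\delta d}N\Bigr)^{1-\frac q2}
\quad\text{and}\quad
\nn{\widehat\Delta}\le C_2\rho\Bigl(\frac{\sigma^2\delta d}N\Bigr)^{\frac{1-q}2}.
\]
\item[(b)] {\bf Noiseless measurements.} Let $r\ge1$ and $N\ge C_1rd$. With probability at least $1-e^{-p_0^2N/8}$, every $\Theta^*$ of rank at most $r$ is the unique minimizer of $\nn\Theta$ subject to $\inn{X_i,\Theta}=\inn{X_i,\Theta^*}$ for all $i$.
\end{itemize}
\end{thm}

\begin{rem}
For $q=0$, part (a) gives the Gaussian minimax rate $\sigma^2rd/N$ \citep{CP} once $N\gtrsim rd$. The covariance of the design need not be known. Part (b) has no analogue for sparse vectors: basis pursuit needs a number of moments growing with the dimension in order to succeed at the optimal sample size \citep{LM}.
\end{rem}

\subsection{Matrix Completion}

Here $\E Y_iX_i=\Theta^*$. Following \cite{KLT} and \cite{Min18}, we use the known covariance of the design and take
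\begin{equation}\label{eq:mc}
\cL(\Theta)=\tfrac12\fn\Theta^2-\inn{\widehat\Sigma_{YX},\Theta},\qquad
\widehat\Sigma_{YX}=\widehat M_{\bar\sigma,\delta}(Y_1X_1,\dots,Y_NX_N).
\end{equation}
Then $\widehat\Theta$ is obtained by soft-thresholding the singular values of $\widehat\Sigma_{YX}$.

\begin{thm}\label{thm:mc}
Suppose that $\max_{j,k}|\Theta^*_{jk}|\le R/\sqrt{d_1d_2}$, $\E(\epsilon_i|X_i)=0$ and $\E(\epsilon_i^2|X_i)\le\sigma^2$. Let $\bar\sigma^2=R^2+\sigma^2$ and $\delta\ge1$. Use the loss \eqref{eq:mc} and $\lambda=C_0\bar\sigma\sqrt{\delta d/N}$, with a suitable universal $C_0$. For every $N\ge1$, with probability at least $1-2d^{-\delta}$, we have $\op{\widehat\Delta}\le3\lambda/2$,
\[
\fn{\widehat\Delta}^2\le C\rho\Bigl(\frac{\bar\sigma^2\delta d}N\Bigr)^{1-\frac q2}
\quad\text{and}\quad
\nn{\widehat\Delta}\le C\rho\Bigl(\frac{\bar\sigma^2\delta d}N\Bigr)^{\frac{1-q}2}.
\]
\end{thm}

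\begin{rem}
For $q=0$, $\sigma\asymp R$ and $N\ge rd$, this matches the lower bound of \cite{KLT} up to a constant. The noise condition is that of \cite{YSZ} and \cite{LW}; FWZ assume instead a moment bound on the conditional variance. Compared with Theorem 2.1 of \cite{LW}, there is no condition on symmetry, aspect ratio or sample size. For symmetric noise they also allow nonuniform sampling, which we do not treat.
\end{rem}

\subsection{Multi-Task Regression}

Assume that $\E x_i\epsilon_i^T=0$ and that, for all unit vectors $u,v$,
\begin{equation}\label{eq:mtc}
\E(u^Tx_i)^2\ge\kappa_0>0,\qquad\E(u^Tx_i)^4\le R,\qquad\E(u^Tx_i)^2(v^Ty_i)^2\le\sigma^2 .
\end{equation}
Let $\widehat\Sigma_{xy}=\widehat M_{\sigma,\delta}(x_1y_1^T,\dots,x_ny_n^T)$. Let $\widehat\Sigma_{xx}$ be the estimator of Theorem~\ref{thm:cov}(a) below, with $\Omega=I_{d_1}$ and $d=d_1+d_2$. We take
\[
\cL(\Theta)=\tfrac12\inn{\widehat\Sigma_{xx}\Theta,\Theta}-\inn{\widehat\Sigma_{xy},\Theta}.
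\]

\begin{thm}\label{thm:mt}
Assume \eqref{eq:mtc} and let $\delta\ge1$. There are constants $C_0,C_1,C_2$, depending only on $R$ and $\kappa_0$, such that if $\lambda=C_0\sigma\sqrt{\delta d/n}$ and $n\ge C_1\delta d$, then with probability at least $1-3d^{-\delta}$,
\[
\fn{\widehat\Delta}^2\le C_2\rho\Bigl(\frac{\sigma^2\delta d}n\Bigr)^{1-\frac q2}
\quad\text{and}\quad
\nn{\widehat\Delta}\le C_2\rho\Bigl(\frac{\sigma^2\delta d}n\Bigr)^{\frac{1-q}2}.
\]
\end{thm}

\begin{rem}
Theorem 5 of FWZ has $d\log d$ in place of $d$, both in the rate and in the sample size. The last condition in \eqref{eq:mtc} holds if $y_i$ has marginals with bounded fourth moments. It also holds if $\Theta^*$ and $\E(\epsilon_i\epsilon_i^T|x_i)$ are bounded in operator norm. The noise coordinates may be dependent. As in FWZ, and unlike in \cite{YSZ}, $\sigma$ reflects the size of the response rather than that of the noise alone.
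\end{rem}

\section{Robust Covariance Estimation}

Let $x_1,\dots,x_n$ be i.i.d.\ vectors with $\Sigma=\E x_ix_i^T$. The summands $x_ix_i^T$ are positive semidefinite, so Theorem~\ref{thm:sn}(c) applies and no sequential step is needed.

\begin{thm}\label{thm:cov}
Suppose that $\E(v^Tx_i)^4\le R(v^T\Omega v)^2$ for all $v$, where $0\preceq\Omega\preceq I$. Let $d\ge2\vee\tr\Omega$ and $\delta\ge1$.
\begin{itemize}
\item[(a)] {\bf Shrinkage sample covariance.} Let $\widetilde x_i=(1\wedge\tau/\|x_i\|_2)x_i$ with $\tau=(Rnd/\delta)^{1/4}$. If $\Omega=I$, one may instead take $\widetilde x_i=(1\wedge\tau/\|x_i\|_4)x_i$ with $\tau=(Rn/\delta)^{1/4}$. Then $\widetilde\Sigma_n=n^{-1}\sum_i\widetilde x_i\widetilde x_i^T$ satisfies
\[
P\Bigl(\op{\widetilde\Sigma_n-\Sigma}>C\sqrt{\frac{\delta Rd}n}\Bigr)\le d^{-\delta}.
\]
\item[(b)] {\bf Sample covariance.} With probability at least $1-1/d$,
\[
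\Bigl\|\frac1n\sum_{i=1}^nx_ix_i^T-\Sigma\Bigr\|_{op}\le C\Bigl(\sqrt{\frac{Rd}n}+\frac1n\max_{i\le n}\|x_i\|_2^2\Bigr).
\]
\end{itemize}
\end{thm}

With $\Omega=I_d$, part (a) is Theorem 6 of FWZ with $\log d$ deleted from the error and from the threshold. The assumption and the form of the estimator are unchanged. Part (b), applied to the whitened vectors, is the case $p=4$ of Theorem 1 of \cite{Tik} with $\log^4(n/d)$ deleted. We do not settle the range $2<p<4$.

Both bounds are dimension-free. If $\E(v^Tx_i)^4\le L^4(v^T\Sigma v)^2$, take $\Omega=\Sigma/\op\Sigma$ and $R=L^4\op\Sigma^2$. Then $d$ can be taken as the larger of $2$ and the effective rank $\tr\Sigma/\op\Sigma$.

\begin{thebibliography}{99}\itemsep0pt\small

\bibitem[Abdalla and Zhivotovskiy(2022)]{AZ}
Abdalla, P. and Zhivotovskiy, N. (2022). Covariance estimation: optimal dimension-free guarantees for adversarial corruption and heavy tails. arXiv:2205.08494.

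\bibitem[Batson et al.(2012)]{BSS}
Batson, J., Spielman, D. and Srivastava, N. (2012). Twice-Ramanujan sparsifiers. \textit{SIAM J. Comput.} \textbf{41}.

\bibitem[Benaych-Georges et al.(2020)]{BBK}
Benaych-Georges, F., Bordenave, C. and Knowles, A. (2020). Spectral radii of sparse random matrices. \textit{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{56}.

\bibitem[Boucheron et al.(2013)]{BLM}
Boucheron, S., Lugosi, G. and Massart, P. (2013). \textit{Concentration Inequalities}. Oxford University Press.

\bibitem[Brailovskaya and van Handel(2024)]{BvH}
Brailovskaya, T. and van Handel, R. (2024). Universality and sharp matrix concentration inequalities. \textit{Geom. Funct. Anal.} \textbf{34}.

\bibitem[Cand\`es and Plan(2011)]{CP}
Cand\`es, E. and Plan, Y. (2011). Tight oracle inequalities for low-rank matrix recovery from a minimal number of noisy random measurements. \textit{IEEE Trans. Inform. Theory} \textbf{57}.

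\bibitem[Catoni(2012)]{Cat12}
Catoni, O. (2012). Challenging the empirical mean and empirical variance: a deviation study. \textit{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{48}.

\bibitem[Cherapanamjeri et al.(2019)]{CHKRT}
Cherapanamjeri, Y., Hopkins, S., Kathuria, T., Raghavendra, P. and Tripuraneni, N. (2019). Algorithms for heavy-tailed statistics: regression, covariance estimation, and beyond. arXiv:1912.11071.

\bibitem[Cohen et al.(2016)]{CMP}
Cohen, M., Musco, C. and Pachocki, J. (2016). Online row sampling. \textit{APPROX/RANDOM}.

\bibitem[Fan et al.(2018)]{FLSZ}
Fan, J., Liu, H., Sun, Q. and Zhang, T. (2018). I-LAMM for sparse learning. \textit{Ann. Statist.} \textbf{46}.

\bibitem[Fan, Wang and Zhu(2016)]{FWZ}
Fan, J., Wang, W. and Zhu, Z. (2016). A shrinkage principle for heavy-tailed data: high-dimensional robust low-rank matrix recovery. arXiv:1603.08315; \textit{Ann. Statist.} \textbf{49} (2021). Theorem numbers refer to the preprint.

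\bibitem[Feige and Ofek(2005)]{FO}
Feige, U. and Ofek, E. (2005). Spectral techniques applied to sparse random graphs. \textit{Random Structures Algorithms} \textbf{27}.

\bibitem[Huang and Li(2026)]{HL}
Huang, G. and Li, S. (2026). Low-rank matrix recovery via heavy-tailed quadratic sampling. arXiv:2607.08671.

\bibitem[Jirak et al.(2024)]{JMSW}
Jirak, M., Minsker, S., Shen, Y. and Wahl, M. (2024). Concentration and moment inequalities for sums of independent heavy-tailed random matrices. arXiv:2407.12948.

\bibitem[Kabanava et al.(2016)]{KKRT}
Kabanava, M., Kueng, R., Rauhut, H. and Terstiege, U. (2016). Stable low-rank matrix recovery via null space properties. \textit{Inf. Inference} \textbf{5}.

\bibitem[Keshavan et al.(2010)]{KMO}
Keshavan, R., Montanari, A. and Oh, S. (2010). Matrix completion from noisy entries. \textit{J. Mach. Learn. Res.} \textbf{11}.

\bibitem[Koltchinskii et al.(2011)]{KLT}
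Koltchinskii, V., Lounici, K. and Tsybakov, A. (2011). Nuclear-norm penalization and optimal rates for noisy low-rank matrix completion. \textit{Ann. Statist.} \textbf{39}.

\bibitem[Le et al.(2017)]{LLV}
Le, C., Levina, E. and Vershynin, R. (2017). Concentration and regularization of random graphs. \textit{Random Structures Algorithms} \textbf{51}.

\bibitem[Lecu\'e and Mendelson(2017)]{LM}
Lecu\'e, G. and Mendelson, S. (2017). Sparse recovery under weak moment assumptions. \textit{J. Eur. Math. Soc.} \textbf{19}.

\bibitem[Liu and Weng(2024)]{LW}
Liu, D. and Weng, H. (2024). Sharp bounds for multiple models in matrix completion. arXiv:2411.13199.

\bibitem[Mendelson(2015)]{Men}
Mendelson, S. (2015). Learning without concentration. \textit{J. ACM} \textbf{62}.

\bibitem[Minsker(2018)]{Min18}
Minsker, S. (2018). Sub-Gaussian estimators of the mean of a random matrix with heavy-tailed entries. \textit{Ann. Statist.} \textbf{46}.

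\bibitem[Negahban et al.(2012)]{NRWY}
Negahban, S., Ravikumar, P., Wainwright, M. and Yu, B. (2012). A unified framework for high-dimensional analysis of $M$-estimators with decomposable regularizers. \textit{Statist. Sci.} \textbf{27}.

\bibitem[Oliveira and Rico(2022)]{OR}
Oliveira, R. and Rico, Z. (2022). Improved covariance estimation: optimal robustness and sub-Gaussian guarantees under heavy tails. arXiv:2209.13485.

\bibitem[Pinelis(1994)]{Pin}
Pinelis, I. (1994). Optimum bounds for the distributions of martingales in Banach spaces. \textit{Ann. Probab.} \textbf{22}.

\bibitem[von Soosten and Warzel(2019)]{vSW}
von Soosten, P. and Warzel, S. (2019). Random characteristics for Wigner matrices. \textit{Electron. Commun. Probab.} \textbf{24}.

\bibitem[Srivastava and Vershynin(2013)]{SV}
Srivastava, N. and Vershynin, R. (2013). Covariance estimation for distributions with $2+\varepsilon$ moments. \textit{Ann. Probab.} \textbf{41}.

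\bibitem[Tikhomirov(2018)]{Tik}
Tikhomirov, K. (2018). Sample covariance matrices of heavy-tailed distributions. \textit{Int. Math. Res. Not.}; arXiv:1606.03557.

\bibitem[Yu et al.(2024)]{YSZ}
Yu, M., Sun, Q. and Zhou, W.-X. (2024). Low-rank matrix recovery under heavy-tailed errors. \textit{Bernoulli} \textbf{30}.

\end{thebibliography}

\appendix
\section{Proofs}

The core of Theorem~\ref{thm:sn} is the following one-sided bound for $\delta=1$.

\begin{lem}\label{lem:core}
In the setting of Theorem~\ref{thm:sn}(a) with $\delta=1$, let $S=\sum_i\xi_iw_iZ_i$ and $V=\sum_iw_i^2Z_i^2$. There is a universal $C_*\ge1$ such that
\[
P\bigl(\lambda_{\max}(S-V/4)>C_*t\bigr)\le d^{-t}\qquad\text{for all }t\ge1 .
\]
\end{lem}

\begin{proof}[\underline{Proof of Lemma \ref{lem:core}}]
The idea is that the update $G\mapsto G+GWG$ changes $G^{-1}$ by about $-W+WGW$. As long as $G$ stays positive definite, this bounds the sum of the increments $W$ from above. We run several such processes and give each summand to one that can absorb it.

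Write $\varphi(A)=\tr(\Omega A)$. Let $A,B\succeq0$ and a symmetric $F$ be deterministic. Expanding them in eigenvectors and using \eqref{eq:hyp}, with Minkowski's inequality for the last bound, gives
\begin{equation}\label{eq:mom}
\E Z_iBZ_i\preceq\frac{\varphi(B)}{nd}\Omega,\qquad
\E\tr(AZ_iBZ_i)\le\frac{\varphi(A)\varphi(B)}{nd},\qquad
\E(\tr FZ_i)^2\le\frac{\varphi(|F|)^2}{nd}.
\end{equation}
In particular, $\E Z_i^2\preceq\Omega/n$ and $\sum_i\E\fn{Z_i}^2\le d$.

Put $\gamma=d^{1/16}$, and suppose first that $\gamma<20$. A martingale in a Hilbert space, with increments of norm at most $1$ and conditional second moments summing to at most $d$, has norm at least $x$ with probability at most $2\exp\{-x^2/(2d+2x/3)\}$ \citep[Theorem 3.4]{Pin}. We apply this to $S$ in the Frobenius norm. Since $d$ is bounded by a universal constant, the lemma follows. From now on $\gamma\ge20$, and we put $\eta=1/32$.

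\medskip\noindent\textit{Step 1: a potential.}
For a symmetric $z$ with $\fn z\le1$, let $a=a(z)=\min(\gamma^{7/2}|z|,1)$, so that $\fn a^2\le\gamma^7$. Let $f(x)=x^3-3x+2$. For $x\ge0$ we have $f(x)\ge0$ and $x^3\le2f(x)+2$. For $G\succ0$ define $\Psi_z(G)=\Psi^1+\Psi^2+\Psi^3+\Psi^4$, where
\[
\Psi^1=\gamma^{\fn{G-I}^2/d},\quad
\Psi^2=1+\frac{\tr f(G)}d,\quad
\Psi^3=\gamma^{-7}\fn{Ga}^2,\quad
\Psi^4=\gamma\fn{a(G-I)a}^2 .
\]
All four terms are nonnegative, and $\Psi_z(I)\le3$. Say that $G$ \emph{accepts} $z$ if $\Psi_z(G)\le\gamma$. Call $G$ \emph{regular} if $\Psi^1\le\gamma$ and $\Psi^2\le\gamma$. A matrix that accepts some $z$ is regular. A regular $G$ satisfies
\begin{equation}\label{eq:reg}
\fn{G-I}\le\gamma^8,\quad\varphi(G^2)\le4d,\quad\varphi(G)\le2d,\quad
\varphi(G^3)\vee\op G^3\le2d\,\Psi^2\le\gamma^{18}.
\end{equation}
Here the second bound follows from $\fn{G\Omega^{1/2}}\le\fn{\Omega^{1/2}}+\fn{G-I}$, and the third from Cauchy--Schwarz.

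Suppose that $G$ accepts $z$, so that $\fn{a(G-I)a}\le1$. We claim that
\begin{equation}\label{eq:K}
\op{G^{1/2}zG^{1/2}}\le3,\qquad\fn{GzG}\le2\gamma^7 .
\end{equation}
Write $z=z'+z''$ with $z'=z\one\{|z|>\gamma^{-7}\}$, and let $b=|z'|^{1/2}$. For $\gamma^{-7}<x\le1$ we have $\sqrt x\le\min(\gamma^{7/2}x,1)$. Hence $b=ca=ac$ with $\op c\le1$, and $\fn{bGb}\le\fn{b^2}+1\le2$. Now $\pm A\preceq B$ implies $\fn A\le\fn B$, because $\tr[(B-A)(B+A)]\ge0$. Since $\pm z'\preceq b^2$,
\[
\fn{G^{1/2}z'G^{1/2}}\le\fn{G^{1/2}b^2G^{1/2}}=\fn{bGb}\le2 .
\]
By \eqref{eq:reg}, the other part satisfies $\op{G^{1/2}z''G^{1/2}}\le\gamma^{-1}$ and
\[
\fn{G^{1/2}z''G^{1/2}}\le\fn{Gz''}\le\fn{z''}+\fn{G-I}\op{z''}\le1+\gamma .
\]
So $G^{1/2}zG^{1/2}$ has operator norm at most $3$ and Frobenius norm at most $2\gamma$. Since $\op G\le\gamma^6$, \eqref{eq:K} follows.

Next let $Q=\one\{|z|\ge\gamma^{-7/2}\}$, $y=z-zQ$ and $T(G,z)=yGy$. Since $Q=Qa$, we have $QGQ\preceq2Q$, so $(zQ)G(zQ)\preceq2z^2$. The inequality $(A\pm B)G(A\pm B)\preceq2AGA+2BGB$ now gives
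\begin{equation}\label{eq:T}
zGz\preceq4z^2+2T(G,z),\qquad T(G,z)\preceq2zGz+4z^2,\qquad0\preceq T(G,z)\preceq\gamma^{-1}I .
\end{equation}
The last bound uses $\op y^2\le\gamma^{-7}$.

\medskip\noindent\textit{Step 2: colouring.}
Fix an integer $m\ge1$, and set $G^1_0=\dots=G^m_0=I$. Give index $i$ the least colour $l\le m$ for which $G^l_{i-1}$ accepts $Z_i$. If there is none, give it colour $0$. Let $\chi_i^l$ be the indicator that $i$ has colour $l$. For $l\ge1$, set
\[
W_i^l=\eta\,\xi_iw_i\chi_i^lZ_i,\qquad G_i^l=G_{i-1}^l+G_{i-1}^lW_i^lG_{i-1}^l .
\]
The colour of $i$ does not depend on $\xi_i$.

Abbreviate $G=G^l_{i-1}$, $W=W^l_i$ and $K=G^{1/2}WG^{1/2}$. By \eqref{eq:K}, $\op K\le1/2$. Hence $G_i^l=G^{1/2}(I+K)G^{1/2}\succ0$ and $(I+K)^{-1}\preceq I-K+2K^2$. The latter gives
\[
(G_i^l)^{-1}\preceq G^{-1}-W+2WGW .
\]
Summing over $i$ and using $(G_n^l)^{-1}\succ0$, we get $\sum_iW_i^l\preceq I+2\sum_iW_i^lG^l_{i-1}W_i^l$. We divide by $\eta$, apply \eqref{eq:T} and sum over $l$. This yields
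\begin{equation}\label{eq:dec}
S-\frac V4\preceq32mI+\frac18\sum_{i=1}^nT_i+S_0,
\end{equation}
where $T_i=\sum_{l\ge1}\chi_i^lT(G^l_{i-1},Z_i)$ and $S_0=\sum_i\xi_iw_i\chi_i^0Z_i$.

\medskip\noindent\textit{Step 3: the terms $T_i$.}
Only regular matrices accept. So \eqref{eq:mom}, \eqref{eq:reg} and \eqref{eq:T} give $0\preceq T_i\preceq\gamma^{-1}I$ and $\E_{i-1}T_i\preceq8m\Omega/n$. Let $U_i=\sum_{j\le i}T_j$ and $\Phi_i=d+\tr(e^{\gamma U_i}-I)$. By the Golden--Thompson inequality and $e^{\gamma T_i}\preceq I+2\gamma T_i$,
\[
\E_{i-1}\Phi_i-\Phi_{i-1}\le\frac{16m\gamma}n\varphi(e^{\gamma U_{i-1}})\le\frac{16m\gamma}n\Phi_{i-1}.
\]
Therefore $\E e^{\gamma\op{U_n}}\le\E\Phi_n\le de^{16m\gamma}$, and
\begin{equation}\label{eq:U}
P(\op{U_n}>17m)\le de^{-m\gamma}\le d\gamma^{-m/2}.
\end{equation}

\medskip\noindent\textit{Step 4: drift of the potential.}
Fix a deterministic symmetric $z$ with $\fn z\le1$ and a colour $l\ge1$. We show that, on the event that $G=G^l_{i-1}$ accepts $z$,
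\begin{equation}\label{eq:drift}
\E_{i-1}\Psi_z(G^l_i)\le(1+\beta/n)\Psi_z(G),\qquad\beta=\eta^2(24+16\log\gamma).
\end{equation}
Let $W=W_i^l$ and $D=GWG$, and let $\Psi^1,\dots,\Psi^4$ denote the values at $G$. Terms of odd degree in $W$ have conditional mean zero because of $\xi_i$. The quadratic terms below are nonnegative, so they are bounded by replacing $W$ with $\eta Z_i$ and using \eqref{eq:mom} and \eqref{eq:reg}. Also $D=0$ unless $G$ accepts $Z_i$, so $\fn D\le2\eta\gamma^7$ by \eqref{eq:K}.

The increment of $\fn{G-I}^2$ is $\zeta=2\tr(G^2(G-I)W)+\fn D^2$. It satisfies
\[
|\zeta|\le2\gamma^8\fn D+\fn D^2\le\gamma^{15},\qquad
\E_{i-1}\zeta=\E_{i-1}\fn D^2=\E_{i-1}\tr(G^2WG^2W)\le\frac{16\eta^2d}n .
\]
Since $|G^2(G-I)|\preceq G^3+I$ and $\varphi(G^3+I)\le2\gamma^{18}$,
\[
\E_{i-1}\zeta^2\le\frac{16\eta^2\gamma^{20}}n+4\eta^2\gamma^{14}\cdot\frac{16\eta^2\gamma^{16}}n\le\frac{\eta^2\gamma^{30}}n .
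\]
Let $\theta=d^{-1}\log\gamma$, so that $\theta\gamma^{15}\le1$. Using $e^x\le1+x+x^2$ for $|x|\le1$, the mean increment of $\Psi^1$ is
\[
\Psi^1\,\E_{i-1}(e^{\theta\zeta}-1)\le\frac{\eta^2(16\log\gamma+1)}n\Psi^1 .
\]
The mean increment of $\Psi^2$ is
\[
\frac3d\E_{i-1}\tr(GD^2)=\frac3d\E_{i-1}\tr(G^3WG^2W)\le\frac{3\eta^2\varphi(G^3)\varphi(G^2)}{nd^2}\le\frac{24\eta^2}n\Psi^2 .
\]
Put $A=Ga^2G$, so that $\varphi(A)\le\gamma^7\Psi^3$. The mean increments of $\Psi^3$ and $\Psi^4$ are, respectively,
\begin{align*}
\gamma^{-7}\E_{i-1}\fn{Da}^2&=\gamma^{-7}\E_{i-1}\tr(AWG^2W)\le\frac{4\eta^2}n\Psi^3,\\
\gamma\E_{i-1}\fn{aDa}^2&=\gamma\E_{i-1}\tr(AWAW)\le\frac{\eta^2(\Psi^3)^2}{n\gamma}\le\frac{\eta^2}n\Psi^3 .
\end{align*}
The last step uses $\Psi^3\le\gamma$. Adding the four bounds proves \eqref{eq:drift}.

\medskip\noindent\textit{Step 5: colour $0$.}
Keep $z$ fixed. Let $F_i^l$ be the process $\Psi_z(G_i^l)$ stopped when it first exceeds $\gamma$, and let $\Pi_i=\prod_{l=1}^mF_i^l$. At most one factor changes at each step, so
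\[
\Pi_i-\Pi_{i-1}=\sum_{l=1}^m(F_i^l-F_{i-1}^l)\prod_{k\ne l}F_{i-1}^k .
\]
By \eqref{eq:drift}, $\E_{i-1}\Pi_i\le(1+m\beta/n)\Pi_{i-1}$. Thus $\E\Pi_i\le(3e^\beta)^m\le(4\gamma^{1/64})^m$ for $i\le n$. If none of $G^1_{i-1},\dots,G^m_{i-1}$ accepts $z$, then $\Pi_{i-1}>\gamma^m$. Since $\gamma\ge20$, this event has probability at most $(4\gamma^{-63/64})^m\le\gamma^{-m/2}$.

The matrix $Z_i$ is independent of $(G^l_{i-1})_{l\le m}$, so $\E(\chi_i^0\mid Z_i)\le\gamma^{-m/2}$. The increments of $S_0$ are orthogonal, and hence
\[
P(\op{S_0}>1)\le\E\fn{S_0}^2\le\sum_i\E\chi_i^0\fn{Z_i}^2\le d\gamma^{-m/2}.
\]
With \eqref{eq:dec} and \eqref{eq:U}, this gives $P(\lambda_{\max}(S-V/4)>36m)\le2d^{1-m/32}$. Taking $m=\lceil32(t+2)\rceil\le97t$ completes the proof.
\end{proof}

\begin{proof}[\underline{Proof of Theorem \ref{thm:sn}}]
By the Cauchy--Schwarz and Jensen inequalities, being of order $\delta$ is preserved under adding two such variables and under conditional expectation. The constant $\delta$ is itself of order $\delta$.

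(a) If $n\le\delta$, take $\Lambda=\delta$. Otherwise, split the indices into at most $3\delta$ consecutive blocks of length at most $\lfloor n/\delta\rfloor$. A block of length $n'$ satisfies \eqref{eq:hyp} with $(n',1)$ in place of $(n,\delta)$. Let $\Lambda_j$ be the positive part of the largest eigenvalue of $\sum(\xi_iw_iZ_i-w_i^2Z_i^2/4)$, summed over block $j$.

We apply Lemma~\ref{lem:core} conditionally on the earlier blocks. It shows that $d^{\Lambda_j/(2C_*)}$ exceeds any $x\ge\sqrt d$ with conditional probability at most $x^{-2}$. Its conditional mean is therefore at most $\sqrt d+1/\sqrt d\le d^2$. Hence $\E d^{\sum_j\Lambda_j/(2C_*)}\le d^{6\delta}$, and $\sum_j\Lambda_j$ is of order $\delta$ by Jensen's inequality. This proves the bound with the plus sign. For the minus sign, replace $Z_i$ by $-Z_i$, and add the two resulting variables.

(b) Let $\omega_i^+,\omega_i^-$ be independent copies of $\omega_i$, and let $\xi_i$ be independent signs. Realize the sample as $\omega_i=\omega_i^{\xi_i}$ and put $\omega_i'=\omega_i^{-\xi_i}$. Then $(\omega_i')$ is an independent copy of $(\omega_i)$. For $\circ\in\{+,-,\prime\}$, let
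\[
Z_i^\circ=Z_i(\omega_i^\circ),\qquad w_i^\circ=w_i(\omega_1,\dots,\omega_{i-1},\omega_i^\circ).
\]
Then $w_iZ_i-w_i'Z_i'=\xi_iw_i^+Z_i^+-\xi_iw_i^-Z_i^-$. Part (a) applies to both signed sums, with the pairs $(\omega_i^+,\omega_i^-)$ as the underlying elements. So, for some $\Lambda'$ of order $\delta$,
\[
\pm\sum_i(w_iZ_i-w_i'Z_i')\preceq\Lambda'I+\frac14\sum_iw_i^2Z_i^2+\frac14\sum_i(Z_i')^2 .
\]
Take the expectation given $\omega_1,\dots,\omega_n$. The term $w_i'Z_i'$ becomes $\E_{i-1}w_iZ_i$, and $\sum_i\E Z_i^2\preceq\delta I$ by \eqref{eq:hyp}. This proves (b).

(c) We have $\fn{Z_i^2}\le1$ and $(u^TZ_i^2v)^2\le(u^TZ_i^2u)(v^TZ_i^2v)$. By Cauchy--Schwarz, the matrices $Z_i^2$ also satisfy \eqref{eq:hyp}. Let $V=\sum_iZ_i^2$. Part (b) for $Z_i^2$, with $w_i=1$, gives
\[
V\preceq\E V+\Lambda'I+\frac14\sum_iZ_i^4\preceq(\delta+\Lambda')I+\frac14V .
\]
So $\op V$ is of order $\delta$. Now apply (b) to $Z_i$ with $w_i=1$.
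\end{proof}

In the remaining proofs we use one more fact. For unit vectors $u=(u_1,u_2)$ and $v=(v_1,v_2)$,
\begin{equation}\label{eq:dil}
u^T\cH(A)v=u_1^TAv_2+v_1^TAu_2,\qquad\|u_1\|_2\|v_2\|_2+\|v_1\|_2\|u_2\|_2\le1 .
\end{equation}
Hence a uniform $L_p$ bound on the rank-one marginals of $A$ passes to $\cH(A)$ with the same constant.

\begin{proof}[\underline{Proof of Theorem \ref{thm:mean}}]
We first bound the fluctuation. Let $\tau^2=\sigma^2nd/\delta$. Since $B_i\preceq5\sigma^2ndI$ and $w_i^2\ell_i\le1/(5\delta)$, we have $w_i\fn{H_i}\le\tau$. Put
\[
Z_i=\frac{H_i}{\tau\vee\fn{H_i}},\qquad\bar w_i=\frac{w_i(\tau\vee\fn{H_i})}\tau\in[0,1].
\]
Then $\bar w_iZ_i=w_iH_i/\tau$, and \eqref{eq:hyp} holds with $\Omega=I_d$. Also $B_n-w_n^2H_n^2\succ0$ gives $\sum_i\bar w_i^2Z_i^2\preceq5\delta I$. By Theorem~\ref{thm:sn}(b), with probability at least $1-d^{-\delta}$,
\begin{equation}\label{eq:fl}
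\Bigl\|\frac1n\sum_i(w_iA_i-\E_{i-1}w_iA_i)\Bigr\|_{op}\le\frac{C\delta\tau}n=C\sigma\sqrt{\frac{\delta d}n}.
\end{equation}

We next bound the bias. Let $g_i=\sigma^2d\tr B_i^{-1}$. Since $\E H_i^2\preceq\sigma^2dI$, we have $\E_{i-1}\ell_i\le g_i$. By Markov's inequality, the conditional probability that $w_i<1$ is at most $5\delta g_i$.

Put $B_0^+=\sigma^2ndI$ and $B_i^+=B_i-w_i^2H_i^2$, so that $B_i=B_{i-1}^++4\sigma^2dI$. Concavity of $\log\det$, and $\log(1-x)\ge-5x/4$ on $[0,1/5]$, give
\[
\log\det B_i\ge\log\det B_{i-1}^++4g_i,\qquad
\log\det B_i^+\ge\log\det B_i-\tfrac54w_i^2\ell_i .
\]
Summing and using $B_n^+\preceq5B_0^+$, we obtain
\begin{equation}\label{eq:ld}
4\sum_ig_i\le d\log5+\frac54\sum_iw_i^2\ell_i .
\end{equation}
The variable $5\delta w_i^2\ell_i$ lies in $[0,1]$, so $\E_{i-1}\exp(5\delta w_i^2\ell_i)\le\exp(10\delta g_i)$. Markov's inequality for the resulting supermartingale shows that $\sum_iw_i^2\ell_i\le2\sum_ig_i+d/5$ with probability at least $1-e^{-\delta d}\ge1-d^{-\delta}$. On this event, \eqref{eq:ld} gives $\sum_ig_i\le2d$. Then, for all unit $u,v$, Cauchy--Schwarz yields
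\[
\frac1n\sum_i\bigl|\E_{i-1}(1-w_i)u^TA_iv\bigr|\le\frac\sigma n\sum_i\sqrt{5\delta g_i}\le\sigma\sqrt{\frac{10\delta d}n}.
\]
Together with \eqref{eq:fl}, this proves the theorem.

For later use we record that, for $\delta=1$ and independent signs $\xi_i$,
\begin{equation}\label{eq:rad}
\E\Bigl\|\sum_i\xi_iw_iA_i\Bigr\|_{op}\le C\sigma\sqrt{nd},\qquad\E\#\{i:w_i<1\}\le3d .
\end{equation}
The first bound follows from Theorem~\ref{thm:sn}(a) with the same $Z_i$ and $\bar w_i$. For the second, take expectations in \eqref{eq:ld} to get $\frac{11}4\E\sum_ig_i\le d\log5$, so that $5\E\sum_ig_i\le3d$.
\end{proof}

\begin{proof}[\underline{Proof of Lemma \ref{lem:det}}]
Write $\Theta^*=\Theta_1+\Theta_2$, where $\Theta_1$ is the part of the singular value decomposition with singular values above $h$. Then $\Theta_1$ has rank at most $s$, and $\nn{\Theta_2}\le\rho h^{1-q}=hs$.

Project $\widehat\Delta$ on the left and right onto the orthogonal complements of the column and row spaces of $\Theta_1$, and call the result $\Delta''$. Let $\Delta'=\widehat\Delta-\Delta''$. Then $\Delta'$ has rank at most $2s$, $\fn{\Delta'}\le\fn{\widehat\Delta}$, and $\nn{\Theta_1+\Delta''}=\nn{\Theta_1}+\nn{\Delta''}$. Hence
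\begin{equation}\label{eq:cone}
\nn{\widehat\Theta}-\nn{\Theta^*}\ge\nn{\widehat\Delta}-2\sqrt{2s}\fn{\widehat\Delta}-2\nn{\Theta_2}.
\end{equation}
By optimality, convexity and the choice of $\lambda$, the left side is at most $\nn{\widehat\Delta}/2$. Thus
\begin{equation}\label{eq:cone2}
\nn{\widehat\Delta}\le4\sqrt{2s}\fn{\widehat\Delta}+4hs .
\end{equation}

Suppose that $\fn{\widehat\Delta}>t:=12h\sqrt s$, and let $\Delta=t\widehat\Delta/\fn{\widehat\Delta}$. By \eqref{eq:cone2}, $\nn\Delta\le6\sqrt s\,t$. Optimality also gives $\op{\nabla\cL(\widehat\Theta)}\le\lambda$. By \eqref{eq:rsc} and convexity along the segment from $\Theta^*$ to $\widehat\Theta$,
\[
\kappa_\cL t^2\le\inn{\nabla\cL(\widehat\Theta)-\nabla\cL(\Theta^*),\Delta}\le\tfrac32\lambda\nn\Delta\le9\lambda\sqrt s\,t .
\]
This says $t\le9h\sqrt s$, a contradiction. So $\fn{\widehat\Delta}\le t$, and \eqref{eq:cone2} gives $\nn{\widehat\Delta}\le72hs$.
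\end{proof}

\begin{proof}[\underline{Proof of Lemma \ref{lem:grad}}]
We have $-\nabla\cL(\Theta^*)=N^{-1}\sum_iA_i$ with $A_i=\psi(\alpha_i\epsilon_i)\alpha_iX_i$. By (C2), H\"older's inequality for the measure $\epsilon_i^2\,dP$, and \eqref{eq:dil},
\[
\E\epsilon_i^2|u^T\cH(X_i)v|^k\le\sigma^2M^k,\qquad k=1,2,4,
\]
for all unit $u,v$. Let $b=\sqrt2\tau_1\tau_2$ and $Z_i=\cH(A_i)/b$. Then $\fn{Z_i}\le1$ and
\[
\E(u^TZ_iv)^2\le\frac{\sigma^2M^2}{b^2}\le\frac\delta{Nd}.
\]
Since $\|\cH(X_i)u\|_2^4\le d\sum_j(e_j^T\cH(X_i)u)^4$, we also have
\[
\E(u^TZ_i^2u)^2\le\frac{\tau_2^2}{b^4}\E\epsilon_i^2\|\cH(X_i)u\|_2^4
\le\frac{\sigma^2M^2}{b^2}\cdot\frac{\tau_2^2M^2d^2}{b^2}\le\frac\delta{Nd}.
\]
Theorem~\ref{thm:sn}(c) gives $\op{N^{-1}\sum_i(A_i-\E A_i)}\le C\delta b/N\le CM\sigma\sqrt{\delta d/(p_0N)}$ with probability at least $1-d^{-\delta}$.

Finally, $\E\alpha_i^2\epsilon_iX_i=0$ and $|\psi(x)-x|\le x^2/\tau_2$. So $\op{\E A_i}\le\sigma^2M/\tau_2=M\sigma\sqrt{\delta d/N}$.
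\end{proof}

\begin{proof}[\underline{Proof of Lemma \ref{lem:sb}}]
Let $\phi(x)=|x|\wedge\kappa_0$, so that $\E\phi(\inn{X_1,A})\ge\kappa_0p_0$. With suprema over the matrices $A$ in the statement, put
\[
\Gamma=\sup_A\Bigl\{\E\phi(\inn{X_1,A})-\frac1N\sum_i\phi(\inn{X_i,A})\Bigr\}.
\]
Let $w_i$ be the weights \eqref{eq:w} for $X_1,\dots,X_N$, with $\sigma=M$ and $\delta=1$. They depend only on the $X_i$. We use symmetrization, then the contraction principle conditionally on the $X_i$ \citep[Chapter 11]{BLM}, and then \eqref{eq:rad}:
\begin{align*}
\E\Gamma&\le\frac2N\E\sup_A\sum_i\xi_i\phi(\inn{w_iX_i,A})+\frac{2\kappa_0}N\E\#\{i:w_i<1\}\\
&\le\frac{12\sqrt s}N\E\Bigl\|\sum_i\xi_iw_iX_i\Bigr\|_{op}+\frac{6\kappa_0d}N
\le CM\sqrt{\frac{sd}N}+\frac{6\kappa_0d}N .
\end{align*}
Condition (C1) with $A=uv^T$ shows that $M^2\ge\kappa_0^2p_0$. So the assumption on $N$ gives $\E\Gamma\le\kappa_0p_0/4$. Changing one $X_i$ changes $\Gamma$ by at most $\kappa_0/N$. The bounded differences inequality then gives $P(\Gamma>\kappa_0p_0/2)\le e^{-p_0^2N/8}$.
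\end{proof}

\begin{proof}[\underline{Proof of Theorem \ref{thm:cs}}]
(a) Let $\kappa_\cL=(\kappa_0p_0/4)^2$. Define $h$ and $s$ as in Lemma~\ref{lem:det}, and put $t=12h\sqrt s$. By taking $C_1$ large, we can make $(1\vee s)\delta d/N$ smaller than any prescribed constant depending on $M,\kappa_0,p_0$. In particular $t\kappa_0\le\tau_2/2$, since $t/\tau_2=24\nu\kappa_\cL^{-1}\sqrt s\,\delta d/N$.

Let $X_i'=X_i\one\{\alpha_i=1,\ |\epsilon_i|\le\tau_2/2\}$. By Markov's inequality,
\[
P(\alpha_i<1)\le\frac{M^2d_1d_2}{\tau_1^2}\le\frac{p_0}4,\qquad
P(|\epsilon_i|>\tau_2/2)\le\frac{4\delta d}N\le\frac{p_0}4 .
\]
So $X_i'$ satisfies (C1) with $p_0/2$. We apply Lemma~\ref{lem:sb} to $X_i'$ with $1\vee s$. Its failure probability is at most $e^{-p_0^2N/32}\le d^{-\delta}$.

The quantity $(\psi(e)-\psi(e-x))x$ is always nonnegative, and it is at least $(|x|\wedge\tau_2/2)^2$ when $|e|\le\tau_2/2$. Thus, for $\fn A=1$ and $\nn A\le6\sqrt s$,
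\[
\inn{\nabla\cL(\Theta^*+tA)-\nabla\cL(\Theta^*),tA}\ge\frac{t^2}N\sum_i\bigl(|\inn{X_i',A}|\wedge\kappa_0\bigr)^2\ge\kappa_\cL t^2 .
\]
This is \eqref{eq:rsc}. Lemmas~\ref{lem:det} and \ref{lem:grad} finish the proof.

(b) Let $\widehat\Theta$ be feasible with $\nn{\widehat\Theta}\le\nn{\Theta^*}$. Inequality \eqref{eq:cone}, with $\Theta_1=\Theta^*$, $\Theta_2=0$ and $s=r$, gives $\nn{\widehat\Delta}\le2\sqrt{2r}\fn{\widehat\Delta}$. Also $\inn{X_i,\widehat\Delta}=0$ for all $i$. On the event of Lemma~\ref{lem:sb}, this forces $\widehat\Delta=0$.
\end{proof}

\begin{proof}[\underline{Proof of Theorem \ref{thm:mc}}]
We have $\E(Y_i^2|X_i)\le\bar\sigma^2$ and $\E(u^TX_iv)^2=1$ for unit $u,v$. So Theorem~\ref{thm:mean} applies to $A_i=Y_iX_i$. It gives $\op{\nabla\cL(\Theta^*)}=\op{\widehat\Sigma_{YX}-\Theta^*}\le\lambda/2$ with the stated probability. Condition \eqref{eq:rsc} holds with $\kappa_\cL=1$, so Lemma~\ref{lem:det} applies. Optimality gives $\op{\widehat\Theta-\widehat\Sigma_{YX}}\le\lambda$, which yields the operator-norm bound.
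\end{proof}

\begin{proof}[\underline{Proof of Theorem \ref{thm:mt}}]
Let $\Sigma=\E x_ix_i^T$. Then $\E x_iy_i^T=\Sigma\Theta^*$, and so $\op{\Theta^*}\le\sigma/\kappa_0$. By Theorems~\ref{thm:mean} and \ref{thm:cov}(a), with probability at least $1-3d^{-\delta}$,
\[
\op{\widehat\Sigma_{xy}-\Sigma\Theta^*}\le C\sigma\sqrt{\delta d/n},\qquad
\op{\widehat\Sigma_{xx}-\Sigma}\le C\sqrt{\delta Rd/n}.
\]
On this event, $\op{\nabla\cL(\Theta^*)}\le C\sigma(1+\sqrt R/\kappa_0)\sqrt{\delta d/n}\le\lambda/2$. For large $C_1$ we also have $\widehat\Sigma_{xx}\succeq\kappa_0I/2$. Apply Lemma~\ref{lem:det} with $\kappa_\cL=\kappa_0/2$.
\end{proof}

\begin{proof}[\underline{Proof of Theorem \ref{thm:cov}}]
Let $b\ge\sqrt{Rnd/\delta}$, and let $\alpha_i=\alpha(x_i)\in[0,1]$ satisfy $\alpha_i^2\|x_i\|_2^2\le b$. By Cauchy--Schwarz, $Z_i=\alpha_i^2x_ix_i^T/b$ satisfies \eqref{eq:hyp}. Since $0\preceq Z_i^2\preceq Z_i$, Theorem~\ref{thm:sn}(c) applies. For unit $v$, the bias satisfies $0\le\E(1-\alpha_i^2)(v^Tx_i)^2\le\sqrt{R\,P(\alpha_i<1)}$. Hence, with probability at least $1-d^{-\delta}$,
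\begin{equation}\label{eq:cov}
\Bigl\|\frac1n\sum_i\alpha_i^2x_ix_i^T-\Sigma\Bigr\|_{op}\le\frac{C\delta b}n+\sqrt{R\,P(\alpha_1<1)} .
\end{equation}
Minkowski's inequality gives $\E\|x_i\|_2^4\le R(\tr\Omega)^2\le Rd^2$.

(a) Take $b=\sqrt{Rnd/\delta}$. For $\ell_2$ shrinkage, $P(\alpha_1<1)\le Rd^2/b^2=\delta d/n$. For $\ell_4$ shrinkage with $\Omega=I$, we have $\|\widetilde x_i\|_2^2\le\sqrt d\,\tau^2=b$ and $P(\alpha_1<1)\le Rd/\tau^4=\delta d/n$. In both cases \eqref{eq:cov} is the claim.

(b) Let $b_k=2^k\sqrt{Rnd}$ for $0\le k\le J:=\lceil\log_2d\rceil+1$. Then
\[
P\bigl(\max_i\|x_i\|_2^2>b_J\bigr)\le d\,4^{-J}\le1/(4d).
\]
For each $k$, apply \eqref{eq:cov} with $\delta=5$, $b=b_k$ and $\alpha_i=\one\{\|x_i\|_2^2\le b_k\}$. In each case $P(\alpha_1<1)\le d/n$. The total failure probability is at most $1/(4d)+(J+1)d^{-5}\le1/d$.

Outside the failure event, choose the least $k$ with $b_k\ge\max_i\|x_i\|_2^2$. For this $k$, every $\alpha_i$ equals $1$ and $b_k\le\sqrt{Rnd}+2\max_i\|x_i\|_2^2$. The claim follows from \eqref{eq:cov}.
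\end{proof}

\end{document}
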